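\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[left=1 in, right=1 in,top=1 in, bottom=1 in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\providecommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\p{\partial}
\def\ls{\lesssim}
\def\eps{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Lip}{Lip}

\title[Short Proofs of Inflow Stability]{Short Proofs of Inflow Stability for Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Guo and Wang on inflow problems: $W^{1,\infty}$ stability of constant states for 1D conservation laws in an interval, and $W^{2,p}$ stability, $p>3$, of shear flows for the 3D incompressible Euler system in a finite pipe. Both follow from a contraction on the whole time axis. The pipe may be square or have any smooth simply connected cross section.
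\end{abstract}

\maketitle

\section{Introduction}

Let $f$ solve
\[
\p_tf+\lambda\p_xf=h,\qquad t>0,\quad -1<x<1,
\]
with a constant $\lambda>0$ and with data at $t=0$ and $x=-1$. Its value at any point is a value of the data plus an integral of $h$ over a time at most $2/\lambda$. The solution operator is therefore bounded uniformly in time, and a small nonlinear problem on $[0,\infty)$ is no harder than one on a bounded time interval.

Guo and Wang \cite{GW} expressed this effect through an exponential weight and derived two global stability theorems from it. We prove both theorems directly from the integral formula, using no result of \cite{GW}. Neither proof needs a weight, a regularized problem or an evolution equation for derivatives of the unknown. We do not treat the other boundary conditions in the appendix of \cite{GW}.

\subsection{1D Hyperbolic Conservation Laws}

Let $I=(-1,1)$, let $F:\mathbb R^n\to\mathbb R^n$ be smooth, and put $A=\nabla F$. A perturbation $V$ of a constant solution $\bar U$ of $\p_tU+\p_xF(U)=0$ satisfies
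\begin{equation}\label{system}
\p_tV+A(\bar U+V)\p_xV=0\quad\text{in }\mathbb R_+\times I,\qquad V|_{t=0}=V_0.
\end{equation}
We suppose that, near $\bar U$,
\begin{equation}\label{eigen}
A=T\Lambda T^{-1},\quad \Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n),\quad T,\Lambda\text{ real and smooth},\quad \lambda_i(\bar U)\ne0\text{ for all }i.
\end{equation}
The eigenvalues need not be distinct.

$\bullet$ \textit{Inflow Boundary Condition.} Put $f=T(\bar U+V)^{-1}V$, and let $f_0$ correspond in the same way to $V_0$. The $i$-th family enters $I$ at the point $\gamma_-^i=-\operatorname{sgn}\lambda_i(\bar U)$ of $\gamma=\{-1,1\}$. There we prescribe
\begin{equation}\label{inflow}
f_i|_{\gamma_-^i}=b_i,\qquad 1\le i\le n.
\end{equation}
The first result is Theorem 1.1 of \cite{GW}.

\begin{theorem}\label{th1}
Assume \eqref{eigen} and $f_{0,i}|_{\gamma_-^i}=b_i(0)$ for all $i$. There are $\eps_0,c_0>0$ such that if
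\[
\eps:=\norm{V_0}_{W^{1,\infty}(I)}+\norm{b}_{W^{1,\infty}(\mathbb R_+)}\le\eps_0,
\]
then \eqref{system}, \eqref{inflow} has exactly one solution with $\norm{V}_{W^{1,\infty}(\mathbb R_+\times I)}\le c_0$, and
\begin{equation}\label{est1}
\sup_{t\ge0}\sum_{j=0}^1\|\p_t^jV(t)\|_{W^{1-j,\infty}(I)}+\norm{V|_\gamma}_{W^{1,\infty}(\mathbb R_+)}\ls\eps .
\end{equation}
\end{theorem}

Throughout, $a\ls b$ means $a\le Cb$ with $C$ independent of the initial and boundary data, and suprema in time are essential suprema. For small $\eps_0$, the uniqueness class contains every solution obeying \eqref{est1}.

Global $C^1$ solutions under dissipative boundary conditions go back to Greenberg and Li \cite{GL}; see also \cite{Li}. Bastin, Coron and Hayat \cite{BCH} allow boundary forcing. They assume distinct speeds and first order compatibility, and they start from a well-posedness theorem. In \cite{GW} the loss of a derivative in the equation for $f$ is overcome by mollified coefficients, two nested iterations and a second unknown $T^{-1}\p_tV$.

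We use one explicit integral operator instead. Its nonlinear part is a line integral in state space, and an integration by parts shows that this integral depends on the path in a Lipschitz way for the uniform norm. The device belongs to the local theory of Lipschitz solutions developed by Cesari \cite{Ce}; see also Myshkis and Filimonov \cite{MF}. Since characteristics have bounded length, it gives existence, uniqueness and \eqref{est1} for all time from a single inequality.

\subsection{3D Incompressible Euler System}

Let $\Omega=I\times D$, where either
\begin{itemize}
\item[(i)] $D=(-1,1)^2$, or
\item[(ii)] $D\subset\mathbb R^2$ is a bounded, smooth, simply connected domain, for example a disk.
\end{itemize}
The ends of the pipe are $\gamma_\pm=\{\pm1\}\times D$. Its wall is $\gamma_0=[-1,1]\times\p D$, with outward normal $\nu$. A prime denotes transverse components, as in $x'=(x_2,x_3)$ and $\nabla'=(\p_2,\p_3)$. Fix a shear flow and its vorticity,
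\[
u_s=(U(x'),0,0),\qquad \omega_s=(0,\p_3U,-\p_2U),\qquad m:=\min_{\bar D}U>0.
\]
For $u=u_s+v$ and $\omega=\curl v$, the inflow problem is
\begin{equation}\label{euler}
\begin{cases}
\p_tv+u\cdot\nabla v+v\cdot\nabla u_s+\nabla P=0,\quad \dive v=0\quad\text{in }\Omega,\qquad v|_{t=0}=v_0,\\
v\cdot\nu=0\text{ on }\gamma_0,\qquad v_1=v_b^\pm\text{ on }\gamma_\pm,\qquad \omega=\omega_b\text{ on }\gamma_-.
\end{cases}
\end{equation}

$\bullet$ \textit{Boundary Data.} We regard $v_b^\pm$ and $\omega_b$ as functions of $(t,x')$ and require
\begin{gather}
\int_Dv_b^-=\int_Dv_b^+,\label{flux}\\
\omega_{b,1}=0,\qquad \dive'\big((U+v_b^-)(\omega_s+\omega_b)'\big)=0.\label{divb}
\end{gather}
With $\omega_0=\curl v_0$, the compatibility conditions are
\begin{equation}\label{comp}
\dive v_0=0,\quad v_0\cdot\nu=0\text{ on }\gamma_0,\quad v_{0,1}=v_b^\pm(0)\text{ on }\gamma_\pm,\quad \omega_0=\omega_b(0)\text{ on }\gamma_-.
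\end{equation}
A continuous vector field $\zeta$ on $\bar\Omega$ or $\bar\gamma_-$ satisfies the \emph{wall condition} if, at the points of $\gamma_0$,
\begin{equation}\label{wall}
\zeta\times\nu=0\ \text{ in case (i)},\qquad \zeta=0\ \text{ in case (ii)}.
\end{equation}
The size of the data is
\[
\eps:=\norm{v_0}_{W^{2,p}(\Omega)}+\sum_{j=0}^1\Big(\sum_\pm\|\p_t^jv_b^\pm\|_{L^\infty(0,\infty;W^{2-j-1/p,p}(D))}+\|\p_t^j\omega_b\|_{L^\infty(0,\infty;W^{1-j,p}(D))}\Big).
\]

\begin{theorem}\label{th2}
Let $3<p<\infty$. Assume \eqref{flux}--\eqref{comp}, that $\omega_s,\omega_0,\omega_b$ satisfy \eqref{wall}, and that $\p_\nu v_b^\pm=0$ on $\p D$. There are $\delta=\delta(p,D)>0$ and $\eps_0=\eps_0(p,D,m)>0$ such that if
\[
\norm{\nabla U}_{W^{2,p}(\Omega)}<\delta m\qquad\text{and}\qquad\eps\le\eps_0,
\]
then \eqref{euler} has a solution on $[0,\infty)$ with
\begin{equation}\label{est2}
\sup_{t\ge0}\sum_{j=0}^1\|\p_t^jv(t)\|_{W^{2-j,p}(\Omega)}\le C(p,D,m)\,\eps.
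\end{equation}
The velocity is unique among all solutions for which the left side of \eqref{est2} is finite.
\end{theorem}

This contains Theorem 1.2 of \cite{GW}. That theorem concerns the square and the disk, has the smaller bound $\delta m^2/(1+m)$ in place of $\delta m$, and for the disk assumes $\nabla'v_b^\pm=0$ on $\p D$. Its conditions on $U$ at the wall are \eqref{wall} for $\omega_s$. Its second condition on $\omega_b$ is that of \eqref{divb}, because $\dive'(U\omega_s')=0$. Its edge condition on $v_b^\pm$ is printed on the inflow edge; we read it on $\p D$ for both signs, which is how it is used there.

The planar problem with vorticity prescribed at the inlet was solved by Yudovich \cite{Y}, and stability through the washing out of vorticity was studied by Morgulis and Yudovich \cite{MY}. For the local 3D theory see \cite{AKM,GKM1,GKM2}. From these works come the alternation between vorticity and velocity, the solution of the vorticity equation along trajectories, and the role of \eqref{divb}. From \cite{GW} we take the observation that \eqref{wall} is propagated, and the reflection across the faces of the square.

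The main simplification is in the div--curl system, where the edges of the pipe obstruct $W^{2,p}$ regularity. For the disk, \cite{GW} reflects the velocity across the curved wall. This spoils the divergence equation, which is then handled by a cutoff, a perturbation argument and a bootstrap of 3D div--curl estimates. We first solve for $v_1$ alone. It satisfies a scalar problem that can be reflected exactly across the flat ends. The other two components then come from planar Poisson equations on the cross sections. Only scalar elliptic theory is needed, and the roundness of $D$ plays no role. Solving first for the axial component is familiar from the theory of waveguides, and reflection across the ends of a cylinder is a standard tool; see for instance \cite{KNZ}. For steady flows, Seth \cite{S} and Weng and Yao \cite{WY} obtain $L^2$-based regularity in cylinders by separation of variables.

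\section{1D Hyperbolic Conservation Laws}

\subsection{Characteristics of the Linear Transport Equation}\label{sec:char}

This subsection serves both theorems, so $\Omega$ may be the interval $I$ or a pipe. Write $z=(t,x)$ and
\[
Q=[0,\infty)\times\bar\Omega,\qquad \Sigma=\{z\in Q:\ t=0\text{ or }x_1=-1\}.
\]
We use the bi-Lipschitz map $(t,x)\mapsto(x_1-t,x')$ as a single chart for $\Sigma$.

Fix $K\ge1$. A velocity field $u$ on $Q$ is \emph{admissible} if
\[
|u|\le K,\qquad \Lip u\le K,\qquad u_1\ge1/K,
\]
and, for a pipe, $u\cdot\nu=0$ on $\gamma_0$. Put $Z=\p_t+u\cdot\nabla$. By tangency and uniqueness for ODEs, an integral curve of $Z$ that meets the wall lies in the wall. For the square, the same holds for each closed face. The backward characteristic
\[
\p_sX(s,z)=-\big(1,u(X(s,z))\big),\qquad X(0,z)=z,
\]
therefore stays in $Q$ until it reaches $\Sigma$, at a time $\tau(z)\le2K$ and a point $\pi(z)$. We stop it there, setting $X(s,z)=\pi(z)$ for $s\ge\tau(z)$.

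\begin{lemma}\label{char}
The following hold with constants depending only on $K$.

(1) For admissible $u,\tilde u$ and $z,\tilde z\in Q$,
\begin{equation}\label{stab}
|\tau(z)-\tilde\tau(\tilde z)|+\sup_{s\ge0}|X(s,z)-\tilde X(s,\tilde z)|\ls|z-\tilde z|+\norm{u-\tilde u}_\infty.
\end{equation}

(2) The map $(\tau,\pi)$ is bi-Lipschitz from $Q$ onto a subset of $[0,2K]\times\Sigma$. Its inverse is the forward flow $\Phi(s,y)$ of $Z$ issuing from $y\in\Sigma$.

(3) Let $f\in C(Q)\cap W^{1,1}_{\rm loc}(Q)$, $f_\Sigma\in C(\Sigma)$ and $h\in L^1_{\rm loc}(Q)$. Then $Zf=h$ and $f|_\Sigma=f_\Sigma$ if and only if, for a.e.\ $z$,
\begin{equation}\label{duhamel}
f(z)=f_\Sigma(\pi(z))+\int_0^{\tau(z)}h(X(s,z))\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\tau:=\tau(z)\le\tilde\tau:=\tilde\tau(\tilde z)$. Gronwall's inequality bounds $|X-\tilde X|$ on $[0,\tau]$ as in \eqref{stab}. The function $\rho=\min(t,x_1+1)$ is $1$-Lipschitz, vanishes on $\Sigma$, and decreases at rate at least $1/K$ along backward characteristics. Hence
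\[
\tilde\tau-\tau\le K\rho(\tilde X(\tau,\tilde z))\le K|\tilde X(\tau,\tilde z)-X(\tau,z)|.
\]
After time $\tau$ the curve $X$ is at rest and $\tilde X$ moves by at most $(1+K)(\tilde\tau-\tau)$. This proves (1). In particular $(\tau,\pi)$ is Lipschitz, and $\Phi$ is Lipschitz by Gronwall's inequality, which proves (2).

Bi-Lipschitz changes of variables preserve first order Sobolev spaces and obey the chain rule \cite[Theorem 2.2.2]{Z}. Thus $(Zf)\circ\Phi=\p_s(f\circ\Phi)$ a.e., and (3) is the fundamental theorem of calculus in $s$.
\end{proof}

\subsection{Hyperbolic Systems}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
\textit{Step 1. The integral equation.} The map $V\mapsto f$ has derivative $T(\bar U)^{-1}$ at $0$, so it is a diffeomorphism near $0$. We take $f$ as the unknown and regard $T,\lambda_i$ as functions of $f$. The matrix $T^{-1}\p V/\p f$ is the identity at $f=0$, so its $i$-th row is $e_i-\mu_i(f)$, with $\mu_i$ smooth and $\mu_i(0)=0$. After multiplication by $T^{-1}$, the problem reads
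\begin{equation}\label{diag}
Z_if_i=\mu_i(f)\cdot Z_if,\qquad f_i|_{\Sigma_i}=\phi_i,\qquad\text{where }Z_i=\p_t+\lambda_i(f)\p_x.
\end{equation}
Here $\Sigma_i$ is the part of $Q$ where $t=0$ or $x=\gamma_-^i$, and $\phi_i$ equals $f_{0,i}$ and $b_i$ on these two pieces. By compatibility, $\norm{\phi_i}_\infty+\Lip\phi_i\ls\eps$.

Let $\mathcal B_r$ be the set of $f:Q\to\mathbb R^n$ with $|f|\le r$ and $\Lip f\le r$. It is complete in the uniform metric. For $r\le r_0$ small and $f\in\mathcal B_r$, each $\lambda_i(f)$ is admissible with a fixed $K$, after the reflection $x\mapsto-x$ if $\lambda_i<0$. Using its characteristics, define
\[
(\mathcal Tf)_i(z)=\phi_i(\pi(z))-\int_0^{2K}\mu_i(\alpha)\cdot\alpha'\,ds,\qquad \alpha(s)=f(X(s,z)).
\]
This is the right side of \eqref{duhamel} with $h=\mu_i(f)\cdot Z_if$, and we show next that it is Lipschitz in $z$. By Lemma \ref{char}(3), $f\in\mathcal B_r$ then solves \eqref{diag} if and only if $\mathcal Tf=f$.

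\textit{Step 2. The contraction.} Let $\alpha,\tilde\alpha$ be the paths belonging to $(f,z)$ and $(\tilde f,\tilde z)$, with $f,\tilde f\in\mathcal B_r$. These paths and their derivatives are $O(r)$, and so are $\mu_i(\tilde\alpha)$ and its derivative. Integrating by parts,
\begin{align*}
&\int_0^{2K}\big(\mu_i(\alpha)\cdot\alpha'-\mu_i(\tilde\alpha)\cdot\tilde\alpha'\big)\,ds\\
&\quad=\Big[\mu_i(\tilde\alpha)\cdot(\alpha-\tilde\alpha)\Big]_0^{2K}+\int_0^{2K}\Big((\mu_i(\alpha)-\mu_i(\tilde\alpha))\cdot\alpha'-(\mu_i(\tilde\alpha))'\cdot(\alpha-\tilde\alpha)\Big)\,ds,
\end{align*}
which is $O(r\norm{\alpha-\tilde\alpha}_\infty)$. By \eqref{stab}, $\norm{\alpha-\tilde\alpha}_\infty\ls r|z-\tilde z|+\|f-\tilde f\|_\infty$. Applying \eqref{stab} also to $\phi_i\circ\pi$, we find $C\ge1$ such that $|\mathcal Tf|\le C(\eps+r^2)$ and
\[
|\mathcal Tf(z)-\mathcal T\tilde f(\tilde z)|\le C(\eps+r^2)|z-\tilde z|+C(\eps+r)\|f-\tilde f\|_\infty.
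\]
Decrease $r_0$ so that $Cr_0\le1/4$. Whenever $2C\eps\le r\le r_0$, the operator $\mathcal T$ maps $\mathcal B_r$ to itself and contracts distances by the factor $1/2$. So for small $\eps$ there is exactly one solution in $\mathcal B_{r_0}$, and it lies in $\mathcal B_{2C\eps}$. Returning to $V$ proves the theorem. The trace bound in \eqref{est1} holds because $V$ is Lipschitz on the closed strip $Q$.
\end{proof}

\section{3D Incompressible Euler System}

Replacing $u$ by $m^{-1}u(t/m,x)$ preserves the problem and conditions \eqref{flux}--\eqref{wall}. It changes $\eps$ and the left side of \eqref{est2} by factors bounded in terms of $m$. We therefore assume
\[
m=1,\qquad \eta:=\norm{\nabla U}_{W^{2,p}(\Omega)}<\delta.
\]
Define spaces $E_0,E_1,E_2$ of functions on $Q$ by the norms
\[
\norm f_0=\norm f_{L^\infty(0,\infty;L^p(\Omega))},\qquad \norm f_1=\norm f_0+\norm{\nabla_{t,x}f}_0,\qquad \norm f_2=\norm f_1+\norm{\nabla f}_1.
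\]
The left side of \eqref{est2} is equivalent to $\norm v_2$. We write $\norm{\cdot}_{k,-}$ for the same norms with $\gamma_-$ in place of $\Omega$. Since $p>3$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\norm f_\infty\ls\norm f_0^{1-3/p}\norm f_1^{3/p},\qquad\text{and hence}\qquad \norm{fg}_1\ls\norm f_1\norm g_1.
\end{equation}
Functions in $E_1$ are continuous on $Q$, and functions in $E_2$ are Lipschitz in $(t,x)$.

\subsection{Linear Transport Equation}

\begin{lemma}\label{transport}
Let $u$ be admissible, $h\in E_1$, $f_0\in W^{1,p}(\Omega)$, $\norm b_{1,-}<\infty$, and $f_0=b(0)$ on $\gamma_-$. The problem $Zf=h$, $f|_{t=0}=f_0$, $f|_{\gamma_-}=b$ has a unique solution in $E_1$. It is given by \eqref{duhamel} at every point of $Q$, and
\begin{equation}\label{tr1}
\norm f_1\ls\norm{f_0}_{W^{1,p}(\Omega)}+\norm b_{1,-}+\norm h_1.
\end{equation}
Moreover, every $f\in E_1$ that vanishes on $\Sigma$ satisfies
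\begin{equation}\label{tr0}
\norm f_0\ls\norm{Zf}_0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and $s$. The map $x\mapsto\pi(t,x)$ takes values in the part of $\Sigma$ with times in $[t-2K,t]$. The map $x\mapsto X(s,(t,x))$, restricted to $\{\tau>s\}$, takes values in $\{t-s\}\times\bar\Omega$. Both have uniformly Lipschitz inverses, given by the forward flow. Changing variables and using Minkowski's inequality, we get
\begin{equation}\label{cov}
\norm{\psi\circ\pi}_0\ls\norm{\psi|_{t=0}}_{L^p(\Omega)}+\norm{\psi|_{\gamma_-}}_{0,-},\qquad \Big\|\int_0^\tau|g|\circ X\,ds\Big\|_0\ls\norm g_0
\end{equation}
for functions $\psi$ on $\Sigma$ and $g$ on $Q$. With Lemma \ref{char}(3), this gives \eqref{tr0} and uniqueness.

By compatibility, $f_0$ and $b$ join to form a continuous function $f_\Sigma\in W^{1,p}_{\rm loc}(\Sigma)$. Formula \eqref{duhamel} defines a continuous $f$ with
\[
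f(\Phi(s,y))=f_\Sigma(y)+\int_0^sh(\Phi(r,y))\,dr.
\]
Since $h\circ\Phi$ is locally in $W^{1,p}$, we may differentiate the right side weakly in $s$ and $y$. By Lemma \ref{char}(2), $f$ is weakly differentiable and
\[
|\nabla_{t,x}f|\ls|h|+|\nabla_yf_\Sigma|\circ\pi+\int_0^\tau|\nabla_{t,x}h|\circ X\,ds\qquad\text{a.e.}
\]
Now \eqref{cov} gives \eqref{tr1}, and $f$ is a solution by Lemma \ref{char}(3).
\end{proof}

\subsection{Vorticity Equations}

Given $v$, put $u=u_s+v$ and consider the linear problem
\begin{equation}\label{vort}
Z\omega=\omega\cdot\nabla u+\omega_s\cdot\nabla v-v\cdot\nabla\omega_s,\qquad\omega|_{t=0}=\omega_0,\qquad\omega|_{\gamma_-}=\omega_b.
\end{equation}
Because $u_s\cdot\nabla\omega_s=\omega_s\cdot\nabla u_s=0$, the equation is equivalent to
\begin{equation}\label{helm}
Z\zeta=\zeta\cdot\nabla u,\qquad\text{where }\zeta=\omega_s+\omega.
\end{equation}

\begin{lemma}\label{vorticity}
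Let the data be as in Theorem \ref{th2}. Suppose that $\dive v=0$, $v\cdot\nu=0$ on $\gamma_0$, $v_1=v_b^-$ on $\gamma_-$, and that $\eta+\norm v_2$ is small in terms of $p$ and $D$. Then:

(1) Problem \eqref{vort} has a unique solution in $E_1$, and $\norm\omega_1\ls\eps+\eta\norm v_2$.

(2) $\dive\omega=0$.

(3) If $\curl v$ satisfies the wall condition \eqref{wall}, so does $\omega$.
\end{lemma}

\begin{proof}
$\bullet$ \textit{Proof of Part (1).} The field $u$ is admissible with $K=2$. By \eqref{GN},
\[
\norm{\omega\cdot\nabla u}_1\ls(\eta+\norm v_2)\norm\omega_1,\qquad\norm{\omega_s\cdot\nabla v-v\cdot\nabla\omega_s}_1\ls\eta\norm v_2.
\]
So \eqref{tr1} and a Neumann series in $E_1$ give the solution and its bound.

$\bullet$ \textit{Proof of Part (2).} Put $q=\dive\omega=\dive\zeta\in E_0$. Since $\dive u=0$, equation \eqref{helm} reads
\[
\p_t\zeta+\curl(\zeta\times u)+qu=0.
\]
We test it with $\nabla\phi$, where $\phi$ is smooth with compact support in $[0,\infty)\times[-1,1)\times D$. Using $\zeta_1=0$ on $\gamma_-$, $\dive\zeta(0)=0$ and \eqref{divb}, we have
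\[
\int_Q\p_t\zeta\cdot\nabla\phi=\int_Qq\,\p_t\phi,\qquad \int_\Omega\curl(\zeta\times u)\cdot\nabla\phi=-\int_{\gamma_-}u_1\zeta'\cdot\nabla'\phi=0.
\]
Thus $\int_Qq\,Z\phi=0$. By density this holds for Lipschitz $\phi$ with such support.

Given $\psi\in C_c^\infty((0,\infty)\times\Omega)$, extend $\psi\circ\Phi$ by zero and define $\phi$ by
\[
\phi(\Phi(s,y))=-\int_s^{2K}(\psi\circ\Phi)(r,y)\,dr.
\]
Then $\phi$ is Lipschitz and $Z\phi=\psi$. It is supported in the union of the backward characteristics from $\operatorname{supp}\psi$, a compact set that avoids the wall and the outlet. Hence $\int_Qq\psi=0$, and $q=0$.

$\bullet$ \textit{Proof of Part (3).} Since \eqref{duhamel} holds at every point, \eqref{helm} is a linear ODE along each characteristic in the wall, and its initial value satisfies \eqref{wall}. In case (ii) this gives $\zeta=0$ on $\gamma_0$. In case (i), consider a face $x_2=\pm1$. There $u_2=0$ and $\curl u\times e_2=0$, so $\p_2u_1=\p_2u_3=0$. The pair $(\zeta_1,\zeta_3)$ therefore solves a closed homogeneous linear ODE and stays zero. The faces $x_3=\pm1$ are symmetric. Finally, subtract $\omega_s$, which satisfies \eqref{wall}.
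\end{proof}

\subsection{Div--Curl System}

We use two classical facts.

(a) \textit{Scalar $L^p$ estimates} \cite{ADN,Sch,SS}. Let $M$ be a smooth bounded domain, its product with a circle, or a flat torus, and let $w\in H^1(M)$. If $\int_M\nabla w\cdot\nabla\phi=\int_MG\cdot\nabla\phi$ for all $\phi\in H^1(M)$, then $\norm{\nabla w}_{L^p}\ls\norm G_{L^p}$. If $w$ is a weak solution of $\Delta w=h$, $\p_\nu w=\kappa$, then
\[
\norm{\nabla w}_{W^{k,p}(M)}\ls\norm h_{W^{k-1,p}(M)}+\norm\kappa_{W^{k-1/p,p}(\p M)},\qquad k=1,2.
\]
The same bound holds, without $\kappa$, under the boundary condition $w=0$.

(b) \textit{Reflection across a flat side} \cite[Sections 1.4 and 1.5]{Gr}. Even extension is bounded in $W^{1,p}$ and in $W^{1-1/p,p}$. So is odd extension, for functions that vanish on that side. Consequently even extension is bounded in $W^{2-1/p,p}$ for functions whose normal derivative vanishes there.

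\begin{lemma}\label{divcurl}
Let $k\in\{1,2\}$. Let $\omega\in W^{k-1,p}(\Omega)$ be divergence free, and let $v_b^\pm\in W^{k-1/p,p}(D)$ satisfy \eqref{flux}. If $k=2$, assume also that $\omega\times\nu=0$ on $\gamma_0$ and $\p_\nu v_b^\pm=0$ on $\p D$. Then the system
\begin{equation}\label{dc}
\curl v=\omega,\quad\dive v=0\ \text{ in }\Omega,\qquad v\cdot\nu=0\text{ on }\gamma_0,\qquad v_1=v_b^\pm\text{ on }\gamma_\pm
\end{equation}
has a unique solution in $W^{1,p}(\Omega)$, and
\[
\norm v_{W^{k,p}(\Omega)}\ls N:=\norm\omega_{W^{k-1,p}(\Omega)}+\sum_\pm\|v_b^\pm\|_{W^{k-1/p,p}(D)}.
\]
\end{lemma}

\begin{proof}
As $\Omega$ is simply connected, a solution with zero data is the gradient of a harmonic function with zero Neumann data. This proves uniqueness. For existence, put $\sigma=(\omega_3,-\omega_2)$ and write the equations as
\begin{equation}\label{split}
\dive'v'=-\p_1v_1,\qquad \p_2v_3-\p_3v_2=\omega_1,\qquad \p_1v'=\nabla'v_1+\sigma.
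\end{equation}
When $k=2$, the condition $\omega\times\nu=0$ says that $\sigma\cdot\nu=0$ and $\omega_1=0$ on $\gamma_0$.

\textit{Step 1. The axial component.} By the Lax--Milgram lemma there is a unique $v_1\in H^1(\Omega)$ with $v_1=v_b^\pm$ on $\gamma_\pm$ and
\begin{equation}\label{axial}
\int_\Omega\big(\nabla v_1\cdot\nabla\phi+\sigma\cdot\nabla'\phi\big)=0\qquad\text{for all }\phi\in H^1(\Omega)\text{ vanishing on }\gamma_\pm.
\end{equation}
We claim that $\norm{v_1}_{W^{k,p}}\ls N$. If $D$ is the square, reflect across its sides, with $v_1$, $v_b^\pm$ and the tangential part of $\sigma$ even and the normal part of $\sigma$ odd. This preserves \eqref{axial} and, by (b), the regularity of the data. So in proving the claim we may assume that $D$ is smooth or is the torus $(\mathbb R/4\mathbb Z)^2$.

By the trace theorem, choose $g$ with $g=v_b^\pm$ on $\gamma_\pm$ and $\norm g_{W^{k,p}(\Omega)}\ls N$. Put $w=v_1-g$ and $G=-\nabla g-(0,\sigma)$. Then $w$ vanishes on $\gamma_\pm$, and
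\[
\int_\Omega\nabla w\cdot\nabla\phi=\int_\Omega G\cdot\nabla\phi
\]
for $\phi$ as in \eqref{axial}. Reflect across the two ends, with $w$ and $G'$ odd and $G_1$ even. The identity now holds on $M=(\mathbb R/4\mathbb Z)\times D$ for every $\phi\in H^1(M)$. Indeed, the even part of $\phi$ contributes nothing and the odd part vanishes on $\gamma_\pm$. As $M$ has no edges, (a) proves the claim for $k=1$.

For $k=2$, an integration by parts in $\Omega$ shows that $w$ solves the Neumann problem on $M$ whose data are the odd extensions of
\[
h=\dive G\in L^p(\Omega),\qquad \kappa=G\cdot\nu=-\p_\nu g\in W^{1-1/p,p}(\gamma_0).
\]
(For the torus there is no $\kappa$.) Since $g\in C^1(\bar\Omega)$, on the edges $\{\pm1\}\times\p D$ we have $\kappa=-\p_\nu v_b^\pm=0$. By (b) the odd extension of $\kappa$ is bounded by $CN$ in $W^{1-1/p,p}(\p M)$, and (a) proves the claim.

\textit{Step 2. The transverse components.} We return to the original $D$. Taking $\phi=\phi(x_1)$ in \eqref{axial} shows that $\int_Dv_1\,dx'$ is affine in $x_1$, hence constant by \eqref{flux}. So $\int_D\p_1v_1\,dx'=0$, and on almost every cross section we can solve
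\[
\Delta'\alpha=-\p_1v_1,\quad\p_\nu\alpha|_{\p D}=0;\qquad\qquad\Delta'\beta=\omega_1,\quad\beta|_{\p D}=0.
\]
Set $v'=\nabla'\alpha+\nabla^\perp\beta$, where $\nabla^\perp=(-\p_3,\p_2)$. Then $v\cdot\nu=0$ on $\gamma_0$, the first two equations of \eqref{split} hold, and (a) gives
\begin{equation}\label{slices}
\norm{v'}_{L^p(I;W^{k,p}(D))}\ls N.
\end{equation}
For the square, we apply (a) on the torus after reflecting $\alpha$ evenly and $\beta$ oddly. When $k=2$ this uses (b) and $\omega_1|_{\gamma_0}=0$.

\textit{Step 3. The last equation.} A field in $L^2(D)$ orthogonal to $\nabla^\perp H_0^1(D)$ is curl free and hence a gradient. Thus $\nabla'H^1(D)$ and $\nabla^\perp H_0^1(D)$ span $L^2(D)^2$. To prove the last equation of \eqref{split}, it therefore suffices to show that
\[
J(Y):=\int_\Omega\big(v'\cdot\p_1Y+(\nabla'v_1+\sigma)\cdot Y\big)
\]
vanishes for $Y=\nabla'\phi$ and $Y=\nabla^\perp\phi$. Here $\phi=\theta(x_1)\chi(x')$ with $\theta\in C_c^\infty(I)$, and $\chi\in H^1(D)$ or $\chi\in H_0^1(D)$, respectively. Integrating by parts in $x'$ and using Step 2,
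\[
J(\nabla'\phi)=\int_\Omega\big(\nabla v_1\cdot\nabla\phi+\sigma\cdot\nabla'\phi\big)=0,\qquad J(\nabla^\perp\phi)=-\int_\Omega\omega\cdot\nabla\phi=0,
\]
by \eqref{axial} and $\dive\omega=0$. Hence $\p_1v'=\nabla'v_1+\sigma$, and so $\norm{\p_1v'}_{W^{k-1,p}(\Omega)}\ls N$. Together with \eqref{slices}, this bounds all derivatives of $v'$ up to order $k$.
\end{proof}

\subsection{3D Euler System}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
\textit{Step 1. The map.} Let
\[
\mathcal B=\{\omega\in E_1:\ \norm\omega_1\le R,\ \dive\omega=0,\ \omega\text{ satisfies \eqref{wall}}\}.
\]
This set contains $0$, and it is complete in the metric of $E_0$. Indeed, the norm bound passes to limits by weak-$*$ lower semicontinuity, and \eqref{wall} does so because the convergence is uniform by \eqref{GN}.

For $\omega\in\mathcal B$, let $v(t)$ solve \eqref{dc}. Apply Lemma \ref{divcurl} with $k=2$ to $v(t)$ and with $k=1$ to $v(t)-v(t')$. This gives $\norm v_2\ls R+\eps$. If $\eta,R,\eps$ are small, Lemma \ref{vorticity} yields a solution $\hat\omega$ of \eqref{vort}. It is divergence free, satisfies \eqref{wall}, and obeys
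\[
\norm{\hat\omega}_1\le C_1\eps+C_1\eta(R+\eps)
\]
with $C_1=C_1(p,D)\ge1$. Take $R=3C_1\eps$ and $C_1\delta\le1/2$. Then $\omega\mapsto\hat\omega$ maps $\mathcal B$ to itself.

\textit{Step 2. The contraction.} Let $\omega^1,\omega^2\in\mathcal B$, and put
\[
d=\hat\omega^1-\hat\omega^2,\qquad w=v^1-v^2,\qquad\zeta^2=\omega_s+\hat\omega^2.
\]
Then $d=0$ on $\Sigma$, and \eqref{helm} gives
\begin{equation}\label{diff}
(\p_t+u^1\cdot\nabla)d=d\cdot\nabla u^1+\zeta^2\cdot\nabla w-w\cdot\nabla\zeta^2.
\end{equation}
By Lemma \ref{divcurl} with $k=1$, we have $\norm w_{W^{1,p}}\ls\norm{\omega^1-\omega^2}_{L^p}$ at each time. Since $W^{1,p}\subset L^\infty$, the $L^p(\Omega)$ norm of the right side of \eqref{diff} is at most a constant times
\begin{equation}\label{rhs}
\|\nabla u^1\|_{L^\infty}\norm d_{L^p}+\|\zeta^2\|_{W^{1,p}}\|\omega^1-\omega^2\|_{L^p}.
\end{equation}
So \eqref{tr0} gives $\norm d_0\ls(\eta+\eps)(\norm d_0+\|\omega^1-\omega^2\|_0)$. For small $\delta$ and $\eps_0$ the map is a contraction, and it has a fixed point $\omega=\hat\omega$. The corresponding $v$ satisfies $\norm v_2\ls\eps$, which is \eqref{est2}.

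\textit{Step 3. The Euler system.} The field $v$ is divergence free and satisfies the boundary conditions in \eqref{euler}. By \eqref{comp} and the uniqueness in Lemma \ref{divcurl}, $v(0)=v_0$. With $\zeta=\curl u$,
\[
\curl(\p_tu+u\cdot\nabla u)=Z\zeta-\zeta\cdot\nabla u=0.
\]
As $\Omega$ is simply connected, $\p_tu+u\cdot\nabla u=-\nabla P$ for some $P$. Since $u_s\cdot\nabla u_s=0$, this is the momentum equation in \eqref{euler}.

\textit{Step 4. Uniqueness.} Let $v^1$ be this solution and let $v^2\in E_2$ be any other. Both vorticities satisfy \eqref{helm}. So \eqref{diff} and \eqref{rhs} hold with $\hat\omega^i=\omega^i=\curl v^i$ and $d=\omega^1-\omega^2$; their derivation did not use the wall condition or smallness. Multiply \eqref{diff} by $|d|^{p-2}d$ and integrate over $\Omega$. The boundary flux vanishes on $\gamma_-$ and $\gamma_0$ and is nonnegative on $\gamma_+$. Hence
\[
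\frac{d}{dt}\norm d_{L^p}^p\le C\norm d_{L^p}^p,\qquad d(0)=0,
\]
with $C$ depending on the two solutions. Thus $d=0$, and $v^1=v^2$ by Lemma \ref{divcurl}.
\end{proof}

\end{document}
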